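\documentclass[intlimits,a4paper,10pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\Du}{\mathbf D\mathbf u}
\newcommand{\sym}{\mathrm{sym}}
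\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bou}{\partial\Omega}
\newcommand{\intO}{\int_\Omega}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diver}{div}
\newcommand{\Ruz}{R\r{u}\v{z}i\v{c}ka}

\begin{document}

\title[A short proof of regularity for shear thinning flows]
{A short proof of global regularity for steady shear thinning flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorems of Berselli and \Ruz{} on
  regularity up to the boundary for the $p$-Stokes system, $1<p<2$, with
  no-slip condition in a three-dimensional $C^{2,1}$ domain. The proof
  uses difference quotients along flows that preserve the domain and
  Gronwall's lemma in the distance to the boundary. It also gives a
  slightly larger exponent for the pressure gradient.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the second derivatives of weak solutions of
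\begin{equation}\label{eq}
  \begin{aligned}
    -\diver\bS(\Du)+\nabla\pi&=\bff &&\text{in }\Omega,\\
    \diver\bu&=0 &&\text{in }\Omega,\\
    \bu&=\mathbf 0 &&\text{on }\bou,
  \end{aligned}
\end{equation}
in a bounded domain $\Omega\subset\R^3$ of class $C^{2,1}$. The system
governs the slow steady motion of a fluid with velocity $\bu$ and pressure
$\pi$ under a force $\bff$, and $\Du=\frac12(\nabla\bu+\nabla\bu^\top)$ is
the rate of strain. The model law for a shear thinning fluid is
\[
  \bS(\Du)=\mu_0\Du+\mu_1(\delta+|\Du|)^{p-2}\Du,
  \qquad 1<p<2,\quad \delta,\mu_1>0,\quad\mu_0\ge0 .
\]

Berselli and \Ruz{}~\cite{BR} proved that $\bu\in W^{2,2}(\Omega)$ if
$\mu_0>0$, and that $\bu\in W^{2,\frac{4p-2}{p+1}}(\Omega)$ if $\mu_0=0$,
with stronger estimates in the interior and in tangential directions. We
reprove both results under the same hypotheses; see Theorems~\ref{thm:1}
and~\ref{thm:2}.

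Before~\cite{BR} the problem had been studied for $p>\frac32$, near a flat
boundary in~\cite{BdV1,Ber,Cr} and near a curved one in~\cite{BdV2}. For
$p>2$ see~\cite{MNR,BKR}. Without the pressure and the divergence
constraint, stronger estimates are known~\cite{BR2,BD}, but they do not
cover~\eqref{eq}. We know of no simpler proof of the two theorems in the
literature than that of~\cite{BR}.

We keep the usual order of the argument: tangential derivatives of the
velocity come first, then those of the pressure, and the normal derivatives
are read off from the equation. Two further ideas are taken
from~\cite{BR}. One is to apply ellipticity to the shear components of the
normal derivative of $\Du$ (Proposition~\ref{prop:nor}), and the other is
the combination of H\"older's and Korn's inequalities in
Lemma~\ref{lem:A}. The simplifications are the following.

\begin{enumerate}
\item[(i)] We take Nirenberg's difference quotients~\cite{Ni} along the
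  flow of a vector field tangent to $\bou$, and apply them to the total
  stress $\bS(\Du)-\pi\bI$. No cut-off function enters the test function,
  and one commutator lemma replaces the fifteen error terms for the
  velocity and the six for the pressure in~\cite{BR}. Global tangent fields
  are a familiar tool for linear problems; see~\cite{KX} for a recent
  example.
\item[(ii)] We split derivatives along the true normal at each point. Hence
  the normal derivative of the pressure drops out, and no smallness of the
  slope of the boundary is needed.
\item[(iii)] In~\cite{BR} the exponent $4p-2$ comes from Troisi's
  anisotropic embedding~\cite{Tr} and an absorption argument on subdomains.
  We obtain it from a linear differential inequality for integrals over
  surfaces parallel to $\bou$. The estimate on each surface is the one
  behind the classical parabolic embedding~\cite[Ch.~II]{LSU}, with the
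  distance to the boundary in the role of time.
\end{enumerate}

Orlicz spaces and shifted N-functions are not needed. Apart from the
existence of weak solutions and basic facts on Sobolev spaces, we quote only
the inequalities of Korn and Ne\v{c}as.

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec:prep} contains the setting, the commutator lemma and the
statements. In Section~\ref{sec:1} we estimate tangential and normal
derivatives for all $p\in(1,2]$, which already proves Theorem~\ref{thm:1}.
In Section~\ref{sec:2} we raise the integrability of $\Du$ and deduce
Theorem~\ref{thm:2}.

\section{Preliminaries and main results}\label{sec:prep}

\subsection{Function spaces}
The norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$ are $\norm{\cdot}_q$ and
$\norm{\cdot}_{k,q}$, and $q'=q/(q-1)$. Repeated indices are summed,
$(\nabla\bu)_{ij}=\partial_ju^i$, and a dot is the Euclidean product of
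vectors or of matrices.

The letter $c$ stands for constants that depend only on $\Omega$, on the
numbers $p,\kappa_0,\kappa_1$ below, on the Lebesgue exponents involved,
and on upper bounds for $\delta$, $\delta^{-1}$ and the norm of $\bff$. In
statements about a vector field $X$, they may also depend on an upper bound
for $\norm{X}_{W^{2,\infty}(\R^3)}$. We write $O(w)$ for a quantity of
modulus at most $c\,w$.

\subsection{\texorpdfstring{$(p,\delta)$}{(p,delta)}-structure}
Throughout, $1<p\le2$ and $\delta>0$.

\begin{definition}
  Let $\bS\colon\R^{3\times3}\to\R^{3\times3}_\sym$ be continuous, with
  $\bS(\mathbf0)=\mathbf0$ and $\bS(\bP)=\bS(\bP^\sym)$. Then $\bS$ has
  \emph{$(p,\delta)$-structure} if on $\{\bP^\sym\ne\mathbf0\}$ it is of
  class $C^1$ and satisfies, for some $\kappa_0,\kappa_1>0$ and all $\bQ$,
  \begin{equation}\label{eq:S}
    \begin{aligned}
      \partial_{kl}S_{ij}(\bP)\,Q_{ij}Q_{kl}
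      &\ge\kappa_0(\delta+|\bP^\sym|)^{p-2}|\bQ^\sym|^2,\\
      |\partial_{kl}S_{ij}(\bP)|&\le\kappa_1(\delta+|\bP^\sym|)^{p-2}.
    \end{aligned}
  \end{equation}
\end{definition}

This is the hypothesis of~\cite{BR}, where the weight is written in an
equivalent form. Since constants may depend on $\delta$, we can replace
$\delta$ by $1$ in~\eqref{eq:S}. For symmetric $\bP,\bQ$ let $\lambda$ be
the mean of $(1+|\cdot|)^{p-2}$ over the segment from $\bQ$ to $\bP$, so
that $(1+|\bP|+|\bQ|)^{p-2}\le\lambda\le1$. Integration over this segment
gives $|\bS(\bP)-\bS(\bQ)|\le c\lambda|\bP-\bQ|$ and
$\lambda|\bP-\bQ|^2\le c\,(\bS(\bP)-\bS(\bQ))\cdot(\bP-\bQ)$. Thus $\bS$ is
Lipschitz, $|\bS(\bP)|\le c(1+|\bP|)^{p-1}$, and
\begin{equation}\label{eq:mon}
  \frac{|\bP-\bQ|^2}{(1+|\bP|+|\bQ|)^{2-p}}+|\bS(\bP)-\bS(\bQ)|^2
  \le c\,\big(\bS(\bP)-\bS(\bQ)\big)\cdot(\bP-\bQ).
\end{equation}
The tensor field associated with $\bS$ is
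$\bF(\bP):=(\delta+|\bP|)^{\frac{p-2}2}\bP$, for symmetric $\bP$. It is of
class $C^1$, and
\begin{equation}\label{eq:F}
  |\bF(\bP)|\le c(1+|\bP|)^{\frac p2},\qquad
  |\partial\bF(\bP)|\le c(1+|\bP|)^{\frac{p-2}2}.
\end{equation}

\subsection{Description and properties of the boundary}
Let $\bn$ be the inner unit normal of $\bou$, which is of class $C^{1,1}$.
A \emph{tangent field} is a vector field $X\in W^{2,\infty}(\R^3)$ with
$X\cdot\bn=0$ on $\bou$. We write $\partial_X=X_k\partial_k$, in the sense
of distributions.

Fix $t_0>0$ so small that $(y,t)\mapsto y+t\bn(y)$ is a
$C^{1,1}$-diffeomorphism of $\bou\times[-2t_0,2t_0]$ onto a neighborhood of
$\bou$. We use $(y,t)$ as coordinates in the collar
\[
  \Sigma:=\{y+t\bn(y):\ y\in\bou,\ 0<t<t_0\}\subset\Omega .
\]
Extend $\bn$ independently of $t$ and cut it off where $|t|>t_0$, so that
$\bn\in W^{2,\infty}(\R^3)$. The derivatives along the three tangent fields
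$\be^k-n_k\bn$ form the \emph{tangential gradient}
$\nabla_\tau:=\nabla-\bn\,(\bn\cdot\nabla)$. The $y$-derivatives of
$y+t\bn(y)$ are orthogonal to $\bn(y)$. Hence in $\Sigma$
\begin{equation}\label{eq:collar}
  |\nabla_yw|\le c\,|\nabla_\tau w|,\qquad|\partial_tw|\le|\nabla w|,
\end{equation}
and $dx$ is comparable to $dy\,dt$, where $dy$ is the surface measure.

Let $\Phi_h$ be the flow of a tangent field $X$. Each $\Phi_h$ is a
$C^1$-diffeomorphism of $\R^3$. The flow preserves $\bou$, and therefore
also $\Omega$. So the difference quotient
\[
  d_hw:=\frac{w\circ\Phi_h-w}{h},\qquad0<|h|\le1,
\]
is defined in all of $\Omega$ and maps $W^{1,q}_0(\Omega)$ into itself. On
vectors and matrices it acts componentwise.

\begin{lemma}\label{lem:d}
  Let $1<q<\infty$, $w\in W^{1,q}(\Omega)$, $v\in L^{q'}(\Omega)$ and
  $z\in L^q(\Omega)$. Then
  \begin{align}
    \norm{d_hw}_q+\norm{\nabla d_hw-d_h\nabla w}_q
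    &\le c\,\norm{\nabla w}_q,\label{eq:d1}\\
    \norm{\nabla d_{-h}d_hw-d_{-h}d_h\nabla w}_q
    &\le c\,\big(\norm{d_h\nabla w}_q+\norm{\nabla w}_q\big),\label{eq:d2}\\
    \Big|\intO d_hv\cdot z+v\cdot d_{-h}z\,dx\Big|
    &\le c\,\norm v_{q'}\norm z_q .\label{eq:d3}
  \end{align}
  Moreover, $d_hv\to\partial_Xv$ in distributions as $h\to0$.
\end{lemma}

\begin{proof}
  The matrix $\bA_h:=\nabla\Phi_h$ solves
  $\partial_h\bA_h=(\nabla X\circ\Phi_h)\bA_h$, $\bA_0=\bI$. Hence
  $\partial_h\bA_h$ is bounded and Lipschitz in $h\in[-1,1]$, uniformly in
  $x$. With $J_h:=\det\bA_h$ we get
  \[
    |\bA_h-\bI|+|J_h-1|\le c\,|h|,\qquad|\bA_h+\bA_{-h}-2\bI|\le c\,h^2 .
  \]
  In particular, composition with $\Phi_h$ is bounded on $L^q(\Omega)$,
  uniformly in $h$. Now~\eqref{eq:d1} follows from
  \[
    d_hw=\frac1h\int_0^h(\partial_Xw)\circ\Phi_\theta\,d\theta,\qquad
    \nabla d_hw-d_h\nabla w=(\nabla w\circ\Phi_h)\frac{\bA_h-\bI}h .
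  \]
  Since $d_{-h}d_hw=h^{-2}(w\circ\Phi_h-2w+w\circ\Phi_{-h})$ and
  $\nabla w\circ\Phi_{\pm h}=\nabla w\pm h\,d_{\pm h}\nabla w$, the
  function on the left of~\eqref{eq:d2} equals
  \[
    (d_h\nabla w)\frac{\bA_h-\bI}h-(d_{-h}\nabla w)\frac{\bA_{-h}-\bI}h
    +\nabla w\,\frac{\bA_h+\bA_{-h}-2\bI}{h^2}.
  \]
  As $d_{-h}\nabla w=(d_h\nabla w)\circ\Phi_{-h}$, this
  gives~\eqref{eq:d2}. Finally, a change of variables shows
  \[
    \intO d_hv\cdot z\,dx
    =\intO v\cdot\Big(-d_{-h}z+\frac{J_{-h}-1}h\,z\circ\Phi_{-h}\Big)dx,
  \]
  which implies~\eqref{eq:d3}. If $z\in C_0^\infty(\Omega)$, the bracket
  tends uniformly to $-\diver(zX)$. This is the last assertion.
\end{proof}

\subsection{Main results}
Let $\bS$ have $(p,\delta)$-structure and let $\bff\in L^{p'}(\Omega)$. The
\emph{weak solution} of~\eqref{eq} consists of
$\bu\in W^{1,p}_0(\Omega)$ with $\diver\bu=0$ and $\pi\in L^{p'}(\Omega)$
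with mean zero such that the total stress $\bT:=\bS(\Du)-\pi\bI$ satisfies
\begin{equation}\label{eq:weak}
  \intO\bT\cdot\nabla\bv\,dx=\intO\bff\cdot\bv\,dx
  \qquad\text{for all }\bv\in W^{1,p}_0(\Omega).
\end{equation}
It exists and is unique by the theory of monotone operators and de Rham's
theorem. In both theorems $\Omega\subset\R^3$ is a bounded domain of class
$C^{2,1}$, $1<p<2$ and $\delta>0$.

\begin{theorem}\label{thm:1}
  Let $\bS=\bS^0+\bS^1$, where $\bS^0$ has $(2,\delta)$-structure and
  $\bS^1$ has $(p,\delta)$-structure, and let $\bF$ be associated with
  $\bS^1$. If $\bff\in L^2(\Omega)$, then the weak solution
  $(\bu,\pi)\in W^{1,2}_0(\Omega)\times L^2(\Omega)$ of~\eqref{eq}
  satisfies
  \[
    \norm{\bu}_{2,2}+\norm{\bF(\Du)}_{1,2}+\norm{\pi}_{1,2}\le c .
  \]
\end{theorem}

\begin{theorem}\label{thm:2}
  Let $\bS$ have $(p,\delta)$-structure, let $\bF$ be associated with
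  $\bS$, and let $\bff\in L^{p'}(\Omega)$. Then the weak solution
  of~\eqref{eq} satisfies
  \begin{equation}\label{eq:global}
    \begin{aligned}
      \norm{\nabla\bu}_{4p-2}+\norm{\nabla^2\bu}_{\frac{4p-2}{p+1}}&\le c,\\
      \norm{\bF(\Du)}_{\frac{8p-4}p}+\norm{\nabla\bF(\Du)}_{\frac{8p-4}{3p}}
      +\norm{\nabla\pi}_{\frac{8p-4}{3p}}&\le c,
    \end{aligned}
  \end{equation}
  and, for every tangent field $X$,
  \begin{equation}\label{eq:along}
    \norm{\partial_X\bF(\Du)}_2+\norm{\partial_X\pi}_2
    +\norm{\partial_X\nabla\bu}_{\frac{8p-4}{3p}}\le c .
  \end{equation}
\end{theorem}

\begin{remark}
  In~\cite{BR}, Theorem~\ref{thm:2} is stated with cut-off functions. The
  interior estimate there is~\eqref{eq:along} for $X=\xi_0\be^i$ with
  $\xi_0\in C_0^\infty(\Omega)$. The tangential estimates
  are~\eqref{eq:along} for $X=\xi\,(\be^\alpha+\partial_\alpha a\,\be^3)$,
  $\alpha=1,2$, where $x_3=a(x_1,x_2)$ describes $\bou$ on the support of
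  the cut-off function $\xi$. The norm of this field is controlled by the
  $W^{2,\infty}$-norm of $\xi$ and the $C^{2,1}$-norm of $a$. All other
  assertions are contained in~\eqref{eq:global}. For $\nabla\pi$, the
  exponent stated in~\cite{BR} is $\frac{4p-2}{p+1}$, which is smaller than
  $\frac{8p-4}{3p}$.
\end{remark}

\subsection{Auxiliary results}
We use two classical linear inequalities, valid for $1<q<\infty$; see for
instance~\cite{DRS}. The first is \emph{Korn's inequality}: if
$\bv\in W^{1,p}_0(\Omega)$ and $\bD\bv\in L^q(\Omega)$, then
\begin{equation}\label{eq:korn}
  \norm{\nabla\bv}_q\le c\,\norm{\bD\bv}_q .
\end{equation}
The left-hand side need not be assumed finite: extend $\bv$ by zero,
mollify, and use the inequality for $C_0^\infty(\R^3)$. The second is
\emph{Ne\v{c}as' inequality}: for $w\in L^q(\Omega)$,
\begin{equation}\label{eq:necas}
  \norm w_q\le c\,\Big|\intO w\,dx\Big|
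  +c\sup\Big\{\intO w\diver\bv\,dx:\
  \bv\in W^{1,q'}_0(\Omega),\ \norm{\nabla\bv}_{q'}\le1\Big\}.
\end{equation}
We also use the Sobolev embeddings $W^{1,2}\subset L^6$ in three dimensions
and $W^{1,1}(\bou)\subset L^2(\bou)$ on the compact surface $\bou$.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

The two propositions of this section serve both theorems. In them $\bS$ has
$(p,\delta)$-structure with $1<p\le2$, and $\bff\in L^{p'}(\Omega)$. We put
\[
  U:=1+|\Du| .
\]
Taking $\bv=\bu$ in~\eqref{eq:weak} and using~\eqref{eq:mon} with
$\bQ=\mathbf0$, \eqref{eq:korn} and Poincar\'e's inequality, we bound
$\norm{\nabla\bu}_p$. The growth of $\bS$ and~\eqref{eq:necas} then give
\begin{equation}\label{eq:energy}
  \norm{\nabla\bu}_p+\norm{\pi}_{p'}+\norm{\bT}_{p'}\le c .
\end{equation}

\subsection{Regularity in tangential directions and in the interior}

\begin{proposition}\label{prop:tan}
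  For every tangent field $X$ we have $\partial_X\bu\in W^{1,p}_0(\Omega)$
  and
  \[
    \norm{\partial_X\nabla\bu}_p+\norm{U^{\frac{p-2}2}\partial_X\Du}_2
    +\norm{\partial_X\pi}_2\le c .
  \]
\end{proposition}

\begin{proof}
  Put $K:=1+\norm{d_h\nabla\bu}_p$ and $W_h:=1+|\Du|+|\Du\circ\Phi_h|$.
  Since $\bS$ is symmetric and $d_h\nabla\bu$ has trace zero,
  \[
    E:=\intO d_h\bS(\Du)\cdot d_h\Du\,dx=\intO d_h\bT\cdot d_h\nabla\bu\,dx .
  \]
  We apply in turn \eqref{eq:d3}, \eqref{eq:d2}, \eqref{eq:weak}
  and~\eqref{eq:d1}. In view of~\eqref{eq:energy} this gives
  \begin{align*}
    E&\le-\intO\bT\cdot d_{-h}d_h\nabla\bu\,dx+cK
    \le-\intO\bT\cdot\nabla d_{-h}d_h\bu\,dx+cK\\
    &=-\intO\bff\cdot d_{-h}d_h\bu\,dx+cK\le cK .
  \end{align*}
  Hence, by~\eqref{eq:mon},
  \begin{equation}\label{eq:K}
    \norm{W_h^{\frac{p-2}2}d_h\Du}_2^2+\norm{d_h\bS(\Du)}_2^2\le cK .
  \end{equation}
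  Korn's inequality for $d_h\bu$, \eqref{eq:d1} and H\"older's inequality
  now yield
  \[
    K\le c+c\,\norm{d_h\Du}_p
    \le c+c\,\norm{W_h}_p^{\frac{2-p}2}\norm{W_h^{\frac{p-2}2}d_h\Du}_2
    \le c+c\sqrt K .
  \]
  So $K\le c$, uniformly in $h$.

  We turn to the pressure. Since $p'\ge2$, the functions $\bT$, $\pi$ and
  $\bff$ are bounded in $L^2(\Omega)$. Let $\bv\in W^{1,2}_0(\Omega)$ with
  $\norm{\nabla\bv}_2\le1$. By \eqref{eq:d3}, \eqref{eq:d1}
  and~\eqref{eq:weak},
  \[
    \intO d_h\bT\cdot\nabla\bv\,dx
    =-\intO\bT\cdot\nabla d_{-h}\bv\,dx+O(1)
    =-\intO\bff\cdot d_{-h}\bv\,dx+O(1)=O(1).
  \]
  Together with~\eqref{eq:K} this shows
  $|\intO d_h\pi\diver\bv\,dx|\le c$. Also $|\intO d_h\pi\,dx|\le c$,
  by~\eqref{eq:d3} with $z=1$. Thus $\norm{d_h\pi}_2\le c$
  by~\eqref{eq:necas}.

  Let $h\to0$. By Lemma~\ref{lem:d} and these bounds, $d_h\bu$,
  $d_h\nabla\bu$ and $d_h\pi$ converge to the corresponding derivatives
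  along $X$, weakly in $W^{1,p}_0$, $L^p$ and $L^2$, respectively. The
  weights $W_h^{(p-2)/2}\le1$ converge to $(1+2|\Du|)^{(p-2)/2}$ in
  measure, hence in $L^{p'}$. This identifies the weak $L^2$-limit of the
  product in~\eqref{eq:K}, and lower semicontinuity of the norms finishes
  the proof.
\end{proof}

The fields $\zeta\be^i$ with $\zeta\in C^\infty_0(\Omega)$ are tangent.
Hence $\bu\in W^{2,p}_\loc(\Omega)$ and $\pi\in W^{1,2}_\loc(\Omega)$. The
identity
$\partial_j\partial_ku^i=\partial_jD_{ik}\bu+\partial_kD_{ij}\bu
-\partial_iD_{jk}\bu$ gives $|\nabla^2\bu|\le c\,|\nabla\Du|$. So
Proposition~\ref{prop:tan} and Sobolev's inequality for $U^{p/2}$ imply
\begin{equation}\label{eq:int}
  \int_GU^{p-2}|\nabla^2\bu|^2+U^{3p}\,dx\le c(G)
  \qquad\text{for every compact }G\subset\Omega .
\end{equation}
As $\bS$ is Lipschitz, $\bS(\Du)\in W^{1,p}_\loc(\Omega)$, and~\eqref{eq}
holds almost everywhere. The chain rule for $\bS(\Du)$ is valid a.e.\ on
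$\{\Du\ne\mathbf0\}$. On $\{\Du=\mathbf0\}$ both $\nabla\bS(\Du)$ and
$\nabla\Du$ vanish a.e., and hence so does $\nabla^2\bu$.

\subsection{Regularity in the normal direction}
We collect the quantities estimated so far in the two functions
\begin{align*}
  g&:=|\bff|+|\nabla_\tau\pi|+U^{\frac p2}
  +U^{\frac{p-2}2}\big(|\nabla_\tau\Du|
  +\chi_{\Omega\setminus\Sigma}|\nabla^2\bu|\big),\\
  H&:=|\nabla_\tau\nabla\bu| ,
\end{align*}
where $\chi$ denotes the indicator function. By \eqref{eq:energy},
Proposition~\ref{prop:tan} and~\eqref{eq:int},
\begin{equation}\label{eq:gH}
  \norm g_2+\norm H_p\le c .
\end{equation}

\begin{proposition}\label{prop:nor}
  Almost everywhere in $\Omega$,
  \[
    |\nabla^2\bu|\le c\,(U^{2-p}g+H),\quad
    |\nabla\bF(\Du)|\le c\,(U^{\frac{2-p}2}g+H),\quad
    |\nabla\pi|\le c\,(g+H).
  \]
\end{proposition}

\begin{proof}
  We have $|\nabla\bF(\Du)|\le c\,U^{\frac{p-2}2}|\nabla^2\bu|$
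  by~\eqref{eq:F}, and $|\nabla\pi|\le|\bff|+c\,U^{p-2}|\nabla^2\bu|$ by
  the equation. Since $U\ge1$, it suffices to prove the first inequality.
  Outside $\Sigma$ it holds by the definition of $g$. So we may work at a
  point of $\Sigma$ where $\Du\ne\mathbf0$.

  By the definition of $H$, we have
  $\partial_j\partial_k\bu=n_jn_l\,\partial_l\partial_k\bu+O(H)$. Second
  derivatives are symmetric, so we can use this in both indices and get
  \[
    \partial_j\partial_k\bu=n_jn_k\,\bz+O(H),\qquad
    \bz:=n_ln_m\,\partial_l\partial_m\bu .
  \]
  In particular, $0=n_j\partial_j\diver\bu=\bz\cdot\bn+O(H)$. Therefore the
  vector $\bb:=\bz-(\bz\cdot\bn)\bn$, which is orthogonal to $\bn$, and the
  matrix $\bB:=(\bb\otimes\bn)^\sym$ satisfy
  \begin{equation}\label{eq:b}
    \partial_j\partial_k\bu=n_jn_k\,\bb+O(H),\qquad
    \partial_j\Du=n_j\bB+O(H),\qquad|\bB|^2=\tfrac12|\bb|^2 .
  \end{equation}
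  Multiply the equation by $\bb$. Since
  $\bb\cdot\nabla\pi=\bb\cdot\nabla_\tau\pi$ and $S_{ij}=S_{ji}$,
  \begin{align*}
    \bb\cdot(\nabla_\tau\pi-\bff)
    &=b_i\,\partial_{kl}S_{ij}(\Du)\,\partial_jD_{kl}\bu\\
    &=\partial_{kl}S_{ij}(\Du)B_{ij}B_{kl}+O\big(U^{p-2}H|\bb|\big).
  \end{align*}
  By~\eqref{eq:S} it follows that
  $U^{p-2}|\bb|^2\le c\,(g+U^{p-2}H)|\bb|$. Thus
  $|\bb|\le c\,(U^{2-p}g+H)$, and~\eqref{eq:b} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
  The derivative of $\bS^1$ is positive semidefinite, and its entries are
  bounded by $\kappa_1\delta^{p-2}$. So $\bS^0+\bS^1$ has
  $(2,\delta)$-structure. Proposition~\ref{prop:nor} and~\eqref{eq:gH},
  applied with exponent $2$, bound $\nabla^2\bu$ and $\nabla\pi$ in
  $L^2(\Omega)$. The bound for $\bF(\Du)$ follows because $\bF$ is
  Lipschitz.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

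We keep the notation of Section~\ref{sec:1}. The remaining task is to show
$U\in L^{4p-2}(\Omega)$. The next two lemmas pass integrability from $U$ to
$H$ and back.

\subsection{Integrability of tangential derivatives}

\begin{lemma}\label{lem:A}
  Let $s\ge p$ and $q:=\frac{2s}{s+2-p}$. If $\norm U_s\le c$, then
  $\norm{\partial_X\nabla\bu}_q\le c$ for every tangent field $X$. In
  particular, $\norm H_q\le c$.
\end{lemma}

\begin{proof}
  We have $p\le q\le s$ and $\frac1q=\frac12+\frac{2-p}{2s}$. Hence
  $\norm{\nabla\bu}_q\le c$ by~\eqref{eq:korn}, and by
  Proposition~\ref{prop:tan}
  \[
    \norm{\partial_X\Du}_q
    \le\norm U_s^{\frac{2-p}2}\norm{U^{\frac{p-2}2}\partial_X\Du}_2\le c .
  \]
  Since $\nabla\partial_X\bu=\partial_X\nabla\bu+\nabla\bu\,\nabla X$, the
  claim follows from~\eqref{eq:korn} applied to
  $\partial_X\bu\in W^{1,p}_0(\Omega)$.
\end{proof}

\subsection{A differential inequality in the normal direction}

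\begin{lemma}\label{lem:B}
  Let $p\le q\le\frac{4p-2}{p+1}$ and $s:=(p+1)q$. If $\norm H_q\le c$,
  then $\norm U_s\le c$.
\end{lemma}

\begin{proof}
  Since $s\le4p-2\le3p$, the interior estimate~\eqref{eq:int} bounds the
  integral of $U^s$ over compact subsets of $\Omega$. It remains to treat
  $\Sigma$. For $0<t<t_0$ put
  \[
    m(t):=\int_{\bou}U^{s-p}(y,t)\,dy,\qquad
    e(t):=\int_{\bou}(g^2+H^q)(y,t)\,dy .
  \]
  By~\eqref{eq:gH} and the hypothesis, $\int_0^{t_0}e\,dt\le c$.

  For a.e.\ $t$ we have $U(\cdot,t)\in W^{1,p}(\bou)$, and $m(t)$ and
  $e(t)$ are finite. By~\eqref{eq:collar} and the definition of $g$,
  \[
    U^{\frac s2}+|\nabla_yU^{\frac s2}|\le c\,U^{\frac{s-p}2}g .
  \]
  The embedding $W^{1,1}(\bou)\subset L^2(\bou)$ and the Cauchy--Schwarz
  inequality give
  \begin{equation}\label{eq:slice}
    \int_{\bou}U^s\,dy\le c\,\Big(\int_{\bou}U^{\frac{s-p}2}g\,dy\Big)^2
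    \le c\,m(t)\,e(t).
  \end{equation}

  Next, $s+1-2p\le s/2$ because $s\le4p-2$, and $s-p-1=s/q'$. So
  Proposition~\ref{prop:nor} and Young's inequality yield
  \[
    |\nabla U^{s-p}|\le c\,\big(U^{s+1-2p}g+U^{s-p-1}H\big)
    \le c\,\big(U^s+g^2+H^q\big).
  \]
  The right-hand side is locally integrable in $\Omega$. Hence
  $U^{s-p}\in W^{1,1}_\loc(\Omega)$, and $m$ has a locally absolutely
  continuous representative. Integrating over $y$ and
  using~\eqref{eq:slice}, we find
  \[
    |m'(t)|\le c\,e(t)\,\big(1+m(t)\big)\qquad\text{for a.e. }t\in(0,t_0).
  \]
  By~\eqref{eq:int} there is $t_1\in(t_0/2,t_0)$ with $m(t_1)\le c$.
  Gronwall's lemma gives $m\le c$ on $(0,t_0)$. Integrating
  \eqref{eq:slice} in $t$, we conclude that $\int_\Sigma U^s\,dx\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
  Note that $p\le\frac{4p-2}{p+1}$, since $(p-1)(2-p)\ge0$, and that
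  $p\le2p-1\le p(p+1)$. By~\eqref{eq:gH} and Lemma~\ref{lem:B} with $q=p$
  we have $\norm U_{p(p+1)}\le c$, and so $\norm U_{2p-1}\le c$. Applying
  Lemma~\ref{lem:A}, Lemma~\ref{lem:B} and Lemma~\ref{lem:A} again, we
  obtain successively
  \[
    \norm H_{\frac{4p-2}{p+1}}\le c,\qquad\norm U_{4p-2}\le c,\qquad
    \norm H_{\frac{8p-4}{3p}}+\norm{\partial_X\nabla\bu}_{\frac{8p-4}{3p}}
    \le c .
  \]
  The bound for $U$ gives the bounds for $\nabla\bu$ and $\bF(\Du)$
  in~\eqref{eq:global}, by \eqref{eq:korn} and~\eqref{eq:F}. Moreover,
  \[
    \frac12+\frac{2-p}{4p-2}=\frac{p+1}{4p-2},\qquad
    \frac12+\frac{2-p}{2(4p-2)}=\frac{3p}{8p-4},
  \]
  so H\"older's inequality shows
  \[
    \norm{U^{2-p}g}_{\frac{4p-2}{p+1}}
    +\norm{U^{\frac{2-p}2}g}_{\frac{8p-4}{3p}}\le c .
  \]
  The rest of~\eqref{eq:global} now follows from
  Proposition~\ref{prop:nor}. Finally,
  $|\partial_X\bF(\Du)|\le c\,U^{\frac{p-2}2}|\partial_X\Du|$
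  by~\eqref{eq:F}, so Proposition~\ref{prop:tan} bounds the first two terms
  of~\eqref{eq:along}.
\end{proof}

\end{document}
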